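\documentclass[12pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ibar}{\overline{\mathcal{I}}}
\newcommand{\bd}{\partial\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}_G}
\DeclareMathOperator{\len}{len}

\title{The Metric Completion of Real-Valued\\ Immersed Open Curves via Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1cm}
\begin{abstract}
Constant-coefficient Sobolev metrics on immersed open curves are incomplete, because a curve can shrink to a point along a path of finite length.
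Gelman and Maor recently showed that for real-valued curves, and metrics with a second-order term, the points added in the completion form a copy of the group of $H^n$-diffeomorphisms of the interval.
Their proof builds on the completeness theory of Bauer, Maor and Michor.
We give a short, self-contained proof of their theorem that needs none of this theory.
It rests on the observation that two increasing curves of equal length differ by an isometry of the space, so that the distance from a curve to the set of added points is a function of its length alone.
\end{abstract}

\section{Introduction}

\subsection{Background}

Sobolev metrics that are invariant under reparametrization are a basic tool for comparing curves in shape analysis, and are close relatives of the right-invariant metrics of hydrodynamics \cite{BBM14}.
Their completeness depends on both the order of the metric and the type of curve.
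For closed curves, constant-coefficient metrics of order $n\ge2$ are complete \cite{BMM14,Bru15}; see \cite{BHeM24} for fractional orders.
For open curves they are not, since a segment can be shrunk to a point at finite cost \cite{BBCM19}.

Bauer, Maor and Michor proved that a Cauchy sequence of open curves converges as long as the lengths of the curves stay away from zero \cite[Theorem~6.3]{BMM23}.
They asked whether all the remaining Cauchy sequences define one and the same point of the completion \cite[Question~6.4]{BMM23}.
For real-valued curves, Gelman \cite{Gel25} showed that they do not, and Gelman and Maor \cite{GM26} then determined the completion: a collapsing curve loses its position but retains its parametrization.
The purpose of this note is to give a simpler proof of this last result.

\subsection{Main result}

Fix an integer $n\ge2$, write $H^n=H^n((0,2\pi),\R)\subset C^1([0,2\pi])$, and let
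\[
\I=\I^n([0,2\pi],\R)\coloneqq\{c\in H^n : c'(\theta)\neq0\text{ for all }\theta\in[0,2\pi]\}.
\]
On this open subset of $H^n$ we consider the Riemannian metric
\begin{equation}\label{eq:metric}
\|h\|_c^2=G_c(h,h)\coloneqq\sum_{i=0}^n a_i\int_0^{2\pi}|\partial_s^ih|^2\,ds,
\qquad a_i\ge0,\quad a_0,a_2,a_n>0,
\end{equation}
where $\partial_s=|c'|^{-1}\partial_\theta$ and $ds=|c'|\,d\theta$.
The geodesic distance $\dist$ is the infimum of the lengths $\len(\gamma)=\int\|\dot\gamma\|_\gamma\,dt$ of piecewise $C^1$ paths with given endpoints.
We write $\Ibar$ for the metric completion, $\bd\coloneqq\Ibar\setminus\I$ for the set of added points, and
\[
\D=\operatorname{Diff}_{H^n}([0,2\pi])\coloneqq\{\varphi\in\I:\varphi([0,2\pi])=[0,2\pi]\}
\]
for the diffeomorphism group, with the $H^n$ topology.

\begin{theorem}[{Gelman--Maor \cite[Theorem~1.2]{GM26}}]\label{thm:main}
For every $\varphi\in\D$ the limit $\F(\varphi)\coloneqq\lim_{m\to\infty}\frac1m\varphi$ exists in $\Ibar$, and $\F$ is a homeomorphism of $\D$ onto $\bd$.
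Thus $\Ibar$ is identified with $\I\sqcup\D$.
Moreover, $\F^{-1}$ is Lipschitz: there is $K=K(n,a_0,\dots,a_n)$ such that
\begin{equation}\label{eq:main}
\dist(\varphi,\psi)\le K\,\dist\big(\F(\varphi),\F(\psi)\big)\qquad\text{for all }\varphi,\psi\in\D.
\end{equation}
\end{theorem}

The proof in \cite{GM26} imports three results from \cite{BMM23}: a length-weighted interpolation inequality, a quantitative Lipschitz bound for the $3/2$-th power of the curve length on metric balls, and the convergence theorem quoted above.
The last of these carries most of the analysis.
It rests on comparing invariant and flat Sobolev norms uniformly on metric balls, which requires control of the higher derivatives of all curves in a ball.

We use none of the three.
Translations and reparametrizations are isometries, and together they act transitively on the curves of any given length.
The distance to $\bd$ is therefore a positive continuous function of one real variable, the length.
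Hence a sequence can approach $\bd$ only if its lengths degenerate, and the Sobolev inequality prevents them from blowing up.
No estimate on the derivatives of a curve along a path is needed.
The rest of the proof is also shorter: \eqref{eq:main} is proved at each fixed scale, before passing to the limit, and $\F$ is continuous because it is a uniform limit of continuous maps.

The symmetry argument is a variant of the classical fact that a homogeneous, locally complete metric space is complete.
In infinite dimensions, completeness has been derived from right-invariance by Gay-Balmaz and Ratiu \cite{GR15} (geodesic completeness) and by Bauer, Harms and Michor \cite{BHaM23} (metric completeness of half-Lie groups with strong metrics).
Here the idea is applied to an action with a one-dimensional orbit space.
From \cite{Gel25,GM26} we keep the splitting of a curve into position, size and parametrization, and the shrinking and translating paths of Lemma~\ref{lem:shrink}.
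The scaling and Poincar\'e argument in Lemma~\ref{lem:scale}, and its division into a near and a far case, also follow \cite{GM26}.
Every lemma is proved below.

Section~\ref{sec:prelim} collects the basic properties of the metric.
Section~\ref{subsec:estimates} contains three estimates and the symmetry argument, and Section~\ref{subsec:proof} deduces Theorem~\ref{thm:main} from them.

\section{Preliminaries}\label{sec:prelim}

The increasing and the decreasing curves form two convex components of $\I$, at infinite distance from each other.
Precomposition with $\theta\mapsto2\pi-\theta$ is an isometry that exchanges them, preserves $\D$, and commutes with multiplication by scalars.
Since \eqref{eq:main} is trivial for $\varphi,\psi$ in different components, it suffices to treat one component.
\emph{From now on, $\I$ and $\D$ consist of increasing functions.}
The constants $C,C_0,C_1,C_2$ are positive and depend only on $n,a_0,\dots,a_n$; the value of $C$ may change from line to line.

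We first recall the standard local properties of $G$.
The space $H^{n-1}$ is a Banach algebra, and multiplication $H^{n-1}\times H^k\to H^k$ is bounded for $0\le k\le n-1$.
So the operators $\partial_s^i:H^n\to L^2$, $i\le n$, and with them the form $G_c$, are bounded and depend continuously on $c$ in operator norm.
Let $J_c=c([0,2\pi])$.
The chain rule gives $(h\circ c^{-1})^{(i)}=(\partial_s^ih)\circ c^{-1}$ and $(u\circ c)'=(u'\circ c)\,c'$, which show that $h\mapsto h\circ c^{-1}$ is an isomorphism $H^n\to H^n(J_c)$.
In particular $\D$ is a group, and
\begin{equation}\label{eq:euler}
\|h\|_c^2=\sum_{i=0}^n a_i\|u^{(i)}\|^2_{L^2(J_c)},\qquad u=h\circ c^{-1}.
\end{equation}
As $a_0,a_n>0$, the right-hand side is the square of an equivalent norm on $H^n(J_c)$.
Thus each $\|\cdot\|_c$ is equivalent to $\|\cdot\|_{H^n}$, and by continuity the equivalence is uniform on a small $H^n$-neighborhood of $c$.
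This has the following familiar consequence (cf.\ \cite[Chapter~VII, \S6]{Lang}).

\begin{lemma}\label{lem:local}
The distance $\dist$ induces the $H^n$ topology on $\I$, and $\I$ is open in $\Ibar$.
\end{lemma}

\begin{proof}
Given $c\in\I$, choose $\varepsilon,A>0$ so that the closed $H^n$-ball $B$ of radius $2\varepsilon$ about $c$ lies in $\I$, and $A^{-1}\|\cdot\|_{H^n}\le\|\cdot\|_b\le A\|\cdot\|_{H^n}$ for all $b\in B$.
Straight segments give $\dist(c,b)\le A\|c-b\|_{H^n}$ for $b\in B$.
Conversely, if $\|b-c\|_{H^n}\le\varepsilon$, then a path starting at $b$ either stays in $B$ or covers an $H^n$-distance of at least $\varepsilon$ before leaving it.
Hence
\begin{equation}\label{eq:local}
\dist(b,\tilde b)\ge A^{-1}\min\{\|b-\tilde b\|_{H^n},\varepsilon\}\qquad\text{for all }\tilde b\in\I,
\end{equation}
and the first claim follows.
Now let $b_m\in\I$ converge to $\eta\in\Ibar$, where $\dist(c,\eta)<\varepsilon/A$.
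By \eqref{eq:local}, eventually $\|b_m-c\|_{H^n}<\varepsilon$, and by \eqref{eq:local} again $(b_m)$ is Cauchy in $H^n$.
Its $H^n$-limit lies in $B\subset\I$, and equals $\eta$ by the first claim.
\end{proof}

Every $c\in\I$ can be written uniquely as
\[
c=r+\ell\varphi,\qquad r=c(0),\qquad \ell=\frac{c(2\pi)-c(0)}{2\pi}>0,\qquad\varphi\in\D.
\]
We call $\ell=\ell(c)$ the \emph{size} of $c$; the length of the curve is $2\pi\ell$.
Both $r$ and $\ell$ are bounded linear functionals of $c$.
So $\D=\{r=0,\ \ell=1\}$ is closed in $\I$, and along a piecewise $C^1$ path $\gamma=r+\ell\varphi$ all three components are piecewise $C^1$.
For such a path set $v=\dot\varphi\circ\varphi^{-1}$, which vanishes at $0$ and $2\pi$.
Then $u=\dot\gamma\circ\gamma^{-1}$ satisfies $u(r+\ell x)=\dot r+\dot\ell x+\ell v(x)$, and \eqref{eq:euler} becomes
\begin{equation}\label{eq:speed}
\|\dot\gamma\|_\gamma^2=\sum_{i=0}^n a_i\,\ell^{1-2i}\big\|\partial_x^i\big(\dot r+\dot\ell x+\ell v\big)\big\|^2_{L^2(0,2\pi)}.
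\end{equation}

Finally, for $H^2$ functions on an interval of length $2\pi$ we have
\begin{align}
\|v\|_{L^\infty}+\|v'\|_{L^\infty}&\le C\|v''\|_{L^2}\quad\text{if $v$ vanishes at both endpoints},\label{eq:poincare}\\
\|u\|_{L^\infty}&\le C\big(\|u\|_{L^2}+\|u''\|_{L^2}\big).\label{eq:sobolev}
\end{align}
The first holds because $v'$ has a zero, by Rolle's theorem.
For the second, write $u=p+v$ with $p$ affine and $v$ as in \eqref{eq:poincare}, and use $\|p\|_{L^\infty}\le C\|p\|_{L^2}$.

\section{Proof of the main result}

\subsection{Estimates}\label{subsec:estimates}

We begin by constructing $\F$.

\begin{lemma}\label{lem:shrink}
For every $\varphi\in\D$ the limit $\F(\varphi)=\lim_{\lambda\to0^+}\lambda\varphi$ exists and lies in $\bd$.
Moreover,
\begin{equation}\label{eq:shrink}
\dist\big(r+\ell\varphi,\F(\varphi)\big)\le C_0\sqrt\ell\qquad\text{for all }r\in\R,\ 0<\ell\le1.
\end{equation}
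\end{lemma}

\begin{proof}
Let $0<\lambda\le\ell\le1$.
By \eqref{eq:speed} with $v=0$, the path $t\mapsto r+t\varphi$, $t\in[\lambda,\ell]$, has speed at most $Ct^{-1/2}$, and the path $t\mapsto tr+\lambda\varphi$, $t\in[0,1]$, has speed $|r|\sqrt{2\pi a_0\lambda}$.
Therefore
\begin{equation}\label{eq:twopaths}
\dist(r+\ell\varphi,\lambda\varphi)\le C_0\sqrt\ell+|r|\sqrt{2\pi a_0\lambda}.
\end{equation}
The case $r=0$ shows that the limit exists, and letting $\lambda\to0$ gives \eqref{eq:shrink}.
If the limit were in $\I$, then by Lemma~\ref{lem:local} it would be the $H^n$-limit $0$, which is not an immersion.
\end{proof}

Next, the size of a large curve grows at most linearly along a path.

\begin{lemma}\label{lem:growth}
Along every path $\gamma:[0,1]\to\I$,
\[
\ell(\gamma(t))\le\max\{\ell(\gamma(0)),1\}+C_1\len(\gamma).
\]
\end{lemma}

\begin{proof}
Whenever $\ell\ge1$, the interval $J_\gamma$ is a union of intervals of length $2\pi$.
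Applying \eqref{eq:sobolev} to $u=\dot\gamma\circ\gamma^{-1}$ on each of them, and using \eqref{eq:euler} with $a_0,a_2>0$, we get
\[
|\dot\ell|=\frac{|\dot\gamma(2\pi)-\dot\gamma(0)|}{2\pi}\le\frac{1}{\pi}\|u\|_{L^\infty(J_\gamma)}\le C_1\|\dot\gamma\|_\gamma .
\]
If $\ell(\gamma(t))>1$, integrate this up to time $t$, starting from the last earlier time at which $\ell=1$, or from time $0$ if there is none.
\end{proof}

The third estimate says that shrinking does not bring parametrizations together.

\begin{lemma}\label{lem:scale}
There is $K=K(n,a_0,\dots,a_n)$ such that for all $\varphi_0,\varphi_1\in\D$ and $0<\lambda\le1$,
\[
\dist(\varphi_0,\varphi_1)\le K\,\dist(\lambda\varphi_0,\lambda\varphi_1).
\]
\end{lemma}

\begin{proof}
Let $\gamma=r+\ell\varphi$ be a path of length $L$ from $\lambda\varphi_0$ to $\lambda\varphi_1$.

If $C_1L\le1$, then $\ell\le2$ along $\gamma$, by Lemma~\ref{lem:growth}.
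The terms with $i\ge2$ in \eqref{eq:speed} do not involve $\dot r+\dot\ell x$, so
\[
\|\dot\gamma\|^2_\gamma\ge\sum_{i=2}^na_i\ell^{3-2i}\|v^{(i)}\|_{L^2}^2
\ge2^{3-2n}\sum_{i=2}^na_i\|v^{(i)}\|_{L^2}^2
\ge C_2^{-2}\sum_{i=0}^na_i\|v^{(i)}\|_{L^2}^2,
\]
where the last step uses \eqref{eq:poincare} and $a_2>0$.
By \eqref{eq:euler}, the last sum equals $\|\dot\varphi\|_\varphi^2$.
Since $\varphi(t)$ joins $\varphi_0$ to $\varphi_1$, we obtain $\dist(\varphi_0,\varphi_1)\le C_2L$.

If $C_1L>1$, we use that $\dist(\varphi_j,\lambda\varphi_j)\le C_0$ by \eqref{eq:twopaths}, which gives
\[
\dist(\varphi_0,\varphi_1)\le2C_0+L\le(2C_0C_1+1)L.
\]
Set $K=\max\{C_2,\,2C_0C_1+1\}$ and take the infimum over $\gamma$.
\end{proof}

We now come to the symmetry argument, which takes the place of \cite[Theorem~6.3]{BMM23}.

\begin{lemma}\label{lem:symmetry}
If $c_m\in\I$ converge to a point of $\bd$, then $\ell(c_m)\to0$.
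\end{lemma}

\begin{proof}
The function $\rho(c)\coloneqq\dist(c,\bd)$ is continuous on $\I$, and it is positive because $\I$ is open in $\Ibar$.
By \eqref{eq:euler}, for $r\in\R$ and $\varphi\in\D$ the map $c\mapsto r+c\circ\varphi$ is an isometry of $\I$ onto itself.
It extends to an isometry of $\Ibar$ onto itself, which must preserve $\bd$, and it takes $\ell\cdot\id$ to $r+\ell\varphi$.
Hence
\[
\rho(c)=f(\ell(c)),\qquad\text{where}\quad f(\ell)\coloneqq\rho(\ell\cdot\id)
\]
is a positive continuous function on $(0,\infty)$.
Since $f(\ell(c_m))=\rho(c_m)\to0$, the sizes $\ell(c_m)$ have no limit point in $(0,\infty)$.
They are bounded by Lemma~\ref{lem:growth}, because $\dist(c_1,c_m)$ is bounded.
So they tend to $0$.
\end{proof}

\subsection{Proof of main theorem}\label{subsec:proof}

By Lemma~\ref{lem:shrink}, $\F$ maps $\D$ into $\bd$.
The remaining assertions of Theorem~\ref{thm:main} are contained in the next three propositions.

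\begin{prop}\label{prop:injective}
Inequality \eqref{eq:main} holds.
In particular, $\F$ is injective and its inverse is continuous.
\end{prop}

\begin{proof}
Let $\lambda\to0$ in Lemma~\ref{lem:scale}, and recall from Lemma~\ref{lem:local} that $\dist$ induces the $H^n$ topology on $\D$.
\end{proof}

\begin{prop}\label{prop:continuous}
The map $\F$ is continuous.
\end{prop}

\begin{proof}
The maps $\D\to\Ibar$, $\varphi\mapsto\frac1m\varphi$, are continuous by Lemma~\ref{lem:local}, and they converge uniformly to $\F$ by \eqref{eq:shrink}.
\end{proof}

\begin{prop}\label{prop:surjective}
The map $\F:\D\to\bd$ is surjective.
\end{prop}

\begin{proof}
Let $\eta\in\bd$ be the limit of $c_m=r_m+\ell_m\varphi_m$.
Then $\ell_m\to0$ by Lemma~\ref{lem:symmetry}, so $\F(\varphi_m)\to\eta$ by \eqref{eq:shrink}.
By \eqref{eq:main} the sequence $(\varphi_m)$ is Cauchy, and thus has a limit $\varphi\in\Ibar$.
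Every $\varphi_m$ has size $1$, so Lemma~\ref{lem:symmetry} rules out $\varphi\in\bd$.
Since $\D$ is closed in $\I$, we have $\varphi\in\D$, and $\eta=\F(\varphi)$ by Proposition~\ref{prop:continuous}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark*}
Gelman and Maor suggest that their theorem might persist when $a_2=0$ \cite[Conjecture~1.3]{GM26}.
Formula \eqref{eq:speed} shows that it does not persist as stated.
Suppose that $a_2=0$, so that $n\ge3$.
Lemma~\ref{lem:shrink} does not use $a_2$, so $\F$ is still defined.
Let $\psi_t\in\D$ be the flow of the vector field $v(x)=x(2\pi-x)$.
Since $v'''=0$, the path $t\mapsto\lambda\psi_t$, $t\in[0,1]$, has length
\[
\big(a_0\lambda^3\|v\|_{L^2}^2+a_1\lambda\|v'\|_{L^2}^2\big)^{1/2},
\]
which tends to $0$ with $\lambda$.
Hence $\F(\psi_1)=\F(\id)$ although $\psi_1\ne\id$, and $\F$ is not injective.
\end{remark*}

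\end{document}
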